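\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal market making with unbounded inventories]{Optimal market making with unbounded inventories: Verification, long-horizon limit and closed-form quotes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the market making problem of Avellaneda and Stoikov (2008) as it was originally posed, with exponential utility and no limit on the inventory. The admissibility of its quotes was left open by Gu\'eant et al.\ (2013) [{\it Math. Financ. Econ.}, {\bf 7}, 477--507], who proved a verification theorem under inventory limits. For any number of correlated assets and general execution intensities, we show that the value function solves the infinite Hamilton-Jacobi-Bellman system, that its quotes generate finitely many trades, and that they are optimal among all strategies with this property. No integrability condition is imposed on the strategies. For a class of intensities containing the exponential ones, the value function approaches its long-horizon profile exponentially fast, uniformly over all inventories. We also prove an error bound for the closed-form quotes proposed in the literature. In the original model, the optimal quotes are unique and unbounded from below, so the customary class of quotes bounded from below contains no optimizer.

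\medskip
\noindent\textit{Keywords}: Market making, Avellaneda-Stoikov model, exponential utility maximization, verification theorem, non-explosion, long-horizon asymptotics.

\medskip
\noindent\textit{Mathematics Subject Classification (2020)}: 91G15, 93E20, 60G55, 49L20.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the utility maximization problem of a market maker whose inventory is \textit{unbounded}. She quotes prices around a Brownian reference price, and her quotes are executed at a rate that decreases with the margin she asks for. The margins are her income, while the resulting inventory exposes her to price risk.

The problem goes back to Ho and Stoll \cite{HS}. Its formulation by Avellaneda and Stoikov \cite{AS}, with exponential utility and exponential intensities, has become the standard model of market making; see the monograph by Cartea et al.~\cite{CJP} for an overview. In \cite{AS}, the quotes are derived formally from a Hamilton-Jacobi-Bellman (HJB) equation, which reduces to an infinite system of ordinary differential equations indexed by the inventory.

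Three difficulties stand in the way of a verification theorem. The system has unbounded coefficients, so the relevant solution has to be identified. The candidate quotes produce unbounded intensities, so trades might accumulate in finite time. Finally, competing strategies may build up arbitrarily large positions arbitrarily fast, so one has to show that nothing is gained by doubling.

Gu\'eant et al.~\cite{GLFT} avoided these difficulties by imposing \textit{inventory limits}, which make the system finite. They proved a verification theorem and the convergence of the quotes for long horizons. Of the problem without limits, they wrote that ``{\it the admissibility of the quotes obtained in the original Avellaneda-Stoikov model appears in fact to be an open problem}''. The theory with limits has since been extended to general intensities and several assets by Gu\'eant \cite{G17}, and to variable trade sizes by Bergault and Gu\'eant \cite{BG}. Long-horizon limits on finite graphs are studied by Gu\'eant and Manziuk \cite{GM}. For other reference prices and for hidden market regimes, see Fodra and Labadie \cite{FL} and Campi and Zabaljauregui \cite{CZ}. Bounds on the inventory remain a standing assumption in recent work, such as Feys \cite{Feys} and Zhong \cite{Zhong}, and we are not aware of a published solution to the problem raised in \cite{GLFT}.

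A second gap concerns the \textit{closed-form quotes} of \cite{GLFT}, extended to several assets in \cite{G17} and by Bergault et al.~\cite{BEGV}. They are obtained by dropping the inventory limits and replacing the system with a quadratic approximation. In those papers, their accuracy is supported by heuristic arguments and numerical experiments.

We now describe our results.

In \textbf{Section \ref{sec:main}}, we solve the problem without inventory limits, for several assets and all continuous nonincreasing intensities that vanish at infinity. A strategy is only required to generate finitely many trades. We use the martingale optimality principle, as in Hu et al.~\cite{HIM}, together with two observations. First, trading very fast is very costly, and an \textit{upper} bound on the solution therefore excludes explosion. This is a counterpart for jump processes of the finite entropy estimates for quadratic backward equations in Delbaen et al.~\cite{DHR} and Hu et al.~\cite{HLT}, where the cost of the optimal control is likewise weighed against an upper bound on the solution. Second, with a probability that does not depend on the strategy, the price hardly moves and no profitable order arrives. This supplies the required uniform integrability. It is close to the stickiness argument of Guasoni \cite{Gua} for markets with transaction costs.

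\textbf{Section \ref{sec:long}} deals with long horizons. For a class of intensities that contains the exponential ones, with a different decay rate for each type of trade, we prove exponential convergence \textit{uniformly over the whole inventory lattice}. The proof combines a Lyapunov function with a Doeblin condition (see Meyn and Tweedie \cite{MT}). The uniformity is due to a return from infinity in bounded time, a mechanism known for linear semigroups from Champagnat and Villemonais \cite{CV}.

\textbf{Section \ref{sec:closed}} deals with the closed-form quotes for exponential intensities. When the volatility is of order $\varepsilon$, the long-run cost of inventory risk is of order $\varepsilon$ per unit of time. We prove that the closed-form quotes lose only $O(\varepsilon^2)$ per unit of time, for any number of assets.

\textbf{Section \ref{sec:AS}} returns to the model of \cite{AS}, where the question of \cite{GLFT} has a twofold answer. The quotes do not explode, and they form the unique optimal strategy. However, they are not bounded from below, which is the admissibility condition used in \cite{GLFT}. Under that condition the supremum is unchanged but is not attained.

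The model is set out in Section \ref{sec:model}, and Section \ref{sec:HJB} collects the tools concerning the HJB system. Section \ref{sec:end} lists some remaining questions.

\section{The market making model}\label{sec:model}

\subsection{Preliminaries}
Let $(\Omega,\cF,\mathbb F,\PP)$ be a filtered probability space satisfying the usual conditions. It carries a finite-dimensional $\mathbb F$-Brownian motion $B$ and $\mathbb F$-Poisson random measures $\pi^1,\dots,\pi^J$ on $(0,\infty)^2$ with Lebesgue intensity, all mutually independent. The reference prices of $d$ assets are
\[
S_t=S_0+\mu t+\sigma B_t,\qquad \Sigma:=\sigma\sigma^{tr},
\]
where the matrix $\Sigma$ may be singular.

There are $J$ types of trades. A trade of type $j$ changes the inventory by $z_j\in\Z^d$, and we set $\bar z=\max_j|z_j|$. If it takes place at time $t$, the market maker pays $z_j\cdot S_t-\delta^j_t$, where $\delta^j_t$ is her \emph{quote}. For example, the bid and the ask for one unit of asset $i$ correspond to the vectors $e_i$ and $-e_i$. Trades of type $j$ occur at rate $\Lambda_j(\delta^j_t)$. At the horizon $T$, an inventory $q$ is valued at $q\cdot S_T+g(q)$. The following assumption is in force throughout.

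\begin{assumption}\label{ass1}
Each $\Lambda_j:\R\to[0,\infty)$ is continuous and nonincreasing, and $\Lambda_j(+\infty):=\lim_{\delta\to+\infty}\Lambda_j(\delta)=0$. The function $g:\Z^d\to\R$ satisfies $g(q)\le C_g(1+|q|)$ for some $C_g\ge0$.
\end{assumption}

This covers exponential, logistic and truncated linear intensities, as well as arbitrary liquidation penalties.

\subsection{The admissible strategies}
Given a predictable process $\delta$ with values in $(-\infty,+\infty]^J$, the numbers of trades are
\[
N^j_t=\int_{(0,t]\times(0,\infty)}1_{\{v\le\Lambda_j(\delta^j_s)\}}\,\pi^j(ds,dv),\qquad N_t=\sum_jN^j_t .
\]
The value $+\infty$ means that no quote is posted.

\begin{definition}\label{def:adm}
{[\bf Admissible strategies $\mathcal A$]}
The set $\mathcal A$ consists of all such processes $\delta$ on $[0,T]$ for which $N_T<\infty$, $\PP$-a.s.
\end{definition}

For $\delta\in\mathcal A$ and $q_0\in\Z^d$, the inventory and the marked-to-market profit are
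\[
q_t=q_0+\sum_jz_jN^j_t,\qquad X_t=\int_0^tq_{s-}\cdot dS_s+\sum_j\int_0^t\delta^j_s\,dN^j_s .
\]
For a risk aversion $\gamma>0$, the certainty equivalent and the \emph{value function} are
\begin{equation}\label{problem}
\CE_T(\delta)=-\frac1\gamma\ln E\left[e^{-\gamma(X_T+g(q_T))}\right],\qquad U(T,q_0)=\sup_{\delta\in\mathcal A}\CE_T(\delta).
\end{equation}
We allow $\CE_T(\delta)=-\infty$. \emph{Our aim is to determine $U$ and to find a strategy that attains the supremum in \eqref{problem}.}

\section{Preliminaries on the HJB system}\label{sec:HJB}

\subsection{The Hamiltonians}
For $\delta\in(-\infty,+\infty]$ and $p\in\R$, let
\[
h_j(\delta,p)=\Lambda_j(\delta)\,\frac{1-e^{-\gamma(\delta-p)}}{\gamma},\qquad H_j(p)=\sup_\delta h_j(\delta,p).
\]

\begin{lemma}\label{lem:H}
The supremum is attained in $[p,+\infty]$, and the smallest maximizer $\delta^\star_j(p)$ in this interval is a Borel function of $p$. The function $H_j$ is nonincreasing and locally Lipschitz, and
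\begin{equation}\label{Hbound}
0\le\gamma H_j(p)\le\Lambda_j(\delta_j^\star(p))\le\Lambda_j(p).
\end{equation}
If $\Lambda_j$ is bounded, then $H_j$ is bounded and Lipschitz.
\end{lemma}

\begin{proof}
The function $h_j$ is jointly continuous, nonpositive for $\delta\le p$, and zero for $\delta=+\infty$. This gives the attainment and \eqref{Hbound}. For $p<p'$, using $\delta^\star_j(p)$ as a competitor at $p'$,
\[
0\le H_j(p)-H_j(p')\le\Lambda_j(p)\,\frac{e^{\gamma(p'-p)}-1}{\gamma}.
\]
Hence $H_j$ is locally Lipschitz and $|H_j'|\le\Lambda_j$ a.e. In particular, a limit of maximizers is a maximizer, so $\delta_j^\star$ is lower semicontinuous.
\end{proof}

For \emph{exponential intensities} $\Lambda_j(\delta)=a_je^{-k_j\delta}$ with $a_j,k_j>0$, the maximizer is unique, and
\begin{equation}\label{expo}
\delta^\star_j(p)=p+\frac1\gamma\ln\Big(1+\frac\gamma{k_j}\Big),\quad H_j(p)=c_je^{-k_jp},\quad c_j=\frac{a_j}{k_j}\Big(1+\frac\gamma{k_j}\Big)^{-1-k_j/\gamma}.
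\end{equation}

Let $\nabla_j\varphi(q)=\varphi(q)-\varphi(q+z_j)$ and $V(q)=\frac\gamma2q\cdot\Sigma q-\mu\cdot q$. With $t$ denoting the time left until the horizon, the HJB system is
\begin{equation}\label{HJB}
\partial_t\varphi=\cH\varphi,\qquad \cH\varphi(q):=-V(q)+\sum_jH_j(\nabla_j\varphi(q)),\quad q\in\Z^d .
\end{equation}
All functions $\varphi$ on $[0,T]\times\Z^d$ below are real-valued and, for each $q$, Lipschitz in $t$. We call $\varphi$ a \emph{subsolution} if $\partial_t\varphi\le\cH\varphi$ for all $q$ and a.e.\ $t$, and a \emph{supersolution} if the reverse inequality holds. We write $\varphi\in\cG$ if
\[
\varphi(t,q)\le C(1+|q|)\quad\text{on }[0,T]\times\Z^d
\]
for some $C$. No lower bound is required. For functions on $[0,\infty)\times\Z^d$, these properties are required for every $T$.

Note that $\cH\varphi(q)$ is nondecreasing in $\varphi(q')$ for $q'\ne q$. For \emph{finite} locally Lipschitz systems with this monotonicity, Kamke's comparison theorem states that a subsolution which starts below a supersolution stays below it (see Walter \cite{W}).

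\subsection{Quotes generated by a subsolution}
We first record the basic identity.

\begin{lemma}\label{lem:ito}
Let $\delta\in\mathcal A$ and $Y_t=\exp(-\gamma(X_t+\varphi(T-t,q_t)))$. There are increasing stopping times $\tau_m$, a.s.\ equal to $T$ for large $m$, such that for every stopping time $\tau$,
\begin{equation}\label{ito}
E[Y_{\tau_m\wedge\tau}]=Y_0+\gamma E\int_0^{\tau_m\wedge\tau}Y_s\Big(\partial_t\varphi+V-\sum_jh_j(\delta^j_s,\nabla_j\varphi)\Big)(T-s,q_s)\,ds .
\end{equation}
Both sides may equal $+\infty$.
\end{lemma}

\begin{proof}
Let $\tau_m=T\wedge\inf\{t:Y_t+N_t\ge m\}$. By It\^o's formula,
\[
\frac{dY_s}{Y_{s-}}=\gamma(\partial_t\varphi+V)\,ds-\gamma q_{s-}\cdot\sigma\,dB_s-dN_s+\sum_je^{-\gamma(\delta^j_s-\nabla_j\varphi)}\,dN^j_s,
\]
where the functions are evaluated at $(T-s,q_{s-})$. On $(0,\tau_m]$, the processes $Y_-$, $N$ and $q$ are bounded. After multiplying by $Y_{s-}$ and integrating, the first three terms are therefore integrable, and the Brownian one has mean zero. The last term is nonnegative. The compensation formula, applied separately to the last two terms, yields \eqref{ito}.
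\end{proof}

Let $\lambda_1,\dots,\lambda_J:\R\to[0,\infty)$ be Borel functions that are bounded on every half-line $[-K,\infty)$. The \emph{$(\varphi,\lambda)$-chain} $\xi$ starts from a given point of $\Z^d$. It jumps by $z_j$ at time $s\le T$ whenever $\pi^j$ has an atom $(s,v)$ with $v\le\lambda_j(\nabla_j\varphi(T-s,\xi_{s-}))$. The rates at each fixed site are bounded in time, so this rule defines $\xi$ uniquely, one jump after another, up to a possible accumulation of jumps. Its generator is
\[
\cL f(q)=\sum_j\lambda_j(\nabla_j\varphi(T-s,q))\,\big(f(q+z_j)-f(q)\big).
\]

\begin{theorem}\label{thm:sub}
Let $\varphi\in\cG$ be a subsolution with $\varphi(0,\cdot)\le g$. Then the feedback quotes
\begin{equation}\label{feedback}
\delta^{\varphi,j}_t=\delta^\star_j\big(\nabla_j\varphi(T-t,q_{t-})\big)
\end{equation}
define a strategy $\delta^\varphi\in\mathcal A$, and $\CE_T(\delta^\varphi)\ge\varphi(T,q_0)$.
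\end{theorem}

\begin{proof}
The inventory under \eqref{feedback} is the $(\varphi,\lambda)$-chain with $\lambda_j=\Lambda_j\circ\delta^\star_j$. By \eqref{Hbound}, these functions are bounded on the half-lines $[-K,\infty)$ and satisfy $H_j\le\lambda_j/\gamma$. Lemma \ref{lem:nonexp} below then shows that $\delta^\varphi\in\mathcal A$. For this strategy, the bracket in \eqref{ito} equals $\partial_t\varphi-\cH\varphi\le0$. By Fatou's lemma,
\[
E\left[e^{-\gamma(X_T+g(q_T))}\right]\le E[Y_T]\le Y_0=e^{-\gamma\varphi(T,q_0)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nonexp}
Let $\varphi\in\cG$ be a subsolution, and suppose that $H_j\le b\lambda_j$ for some constant $b$ and all $j$. Then the $(\varphi,\lambda)$-chain a.s.\ makes finitely many jumps on $[0,T]$.
\end{lemma}

\begin{proof}
Let $T_n$ be the time of the $n$th jump, with $T_n=\infty$ if there is none. If this jump has type $j$, put $p_n=\nabla_j\varphi(T-T_n,\xi_{T_n-})$. Let
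\[
I_n=\int_0^{T_n\wedge T}\sum_j\lambda_j(\nabla_j\varphi(T-s,\xi_s))\,ds .
\]
The compensation formula gives $E[I_n]\le n$. By Fatou's lemma, $\liminf_nI_n/n<\infty$ a.s.

On $\{T_n\le T\}$, the subsolution property gives
\begin{align*}
\varphi(T-T_n,\xi_{T_n})-\varphi(T,\xi_0)&=-\int_0^{T_n}\partial_t\varphi(T-s,\xi_s)\,ds-\sum_{i\le n}p_i\\
&\ge\int_0^{T_n}V(\xi_s)\,ds-bI_n-\sum_{i\le n}p_i .
\end{align*}
We have $|\xi_s|\le|\xi_0|+n\bar z$ for $s\le T_n$. Since $V(q)\ge-|\mu||q|$ and $\varphi\in\cG$, it follows that
\begin{equation}\label{average}
-\frac1n\sum_{i\le n}p_i\le C+b\,\frac{I_n}n,
\end{equation}
with $C$ independent of $n$.

On the other hand, fix an integer $K$. A jump with $p_i\ge-K$ comes from an atom of some $\pi^j$ in the bounded set $(0,T]\times(0,\sup_{p\ge-K}\lambda_j(p)]$, and a.s.\ there are finitely many such atoms. Hence $p_n\to-\infty$ a.s.\ on the event that $T_n\le T$ for all $n$. On that event the left side of \eqref{average} tends to $+\infty$, so the event is null.
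\end{proof}

\section{Utility maximization with unbounded inventories}\label{sec:main}

\subsection{The verification theorem}
Our first main result solves problem \eqref{problem}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass1} holds.

(i) The value function $U$ is finite and continuously differentiable in $t$. It is the largest solution of \eqref{HJB} in $\cG$ with initial value $g$.

(ii) For all $T$ and $q_0$, the quotes $\delta^U$ given by \eqref{feedback} are admissible and optimal.

(iii) If each $h_j(\cdot,p)$ has a unique maximizer, then every optimal strategy equals $\delta^U$, $dt\otimes d\PP$-a.e.
\end{theorem}

\begin{proof}
Fix $T$ and write $Z=e^{-\gamma(X_T+g(q_T))}$. Lemma \ref{lem:sticky} below provides a constant $L\ge C_g$ such that
\begin{equation}\label{sticky}
E[Z\,|\,\cF_\tau]\ge\exp\big(-\gamma X_\tau-\gamma L(1+|q_\tau|)\big)
\end{equation}
for all $\delta\in\mathcal A$ and all stopping times $\tau\le T$. The same constant serves for all shorter horizons.

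We first construct a solution from above. Let $M=\sum_jH_j(-(L+|\mu|T)\bar z)$ and
\[
\underline\varphi(t,q)=g(q)-tV(q),\qquad\overline\varphi(t,q)=(L+|\mu|t)(1+|q|)+Mt .
\]
Then $\underline\varphi\le\overline\varphi$. Since $H_j\ge0$, $\underline\varphi$ is a subsolution. Since $\cH\overline\varphi\le|\mu||q|+M$, $\overline\varphi$ is a supersolution on $[0,T]$.

Let $G_n=\{q:|q|\le n\}$. Define $\theta^n=\overline\varphi$ outside $G_n$, and let $\theta^n$ solve the equations \eqref{HJB} for $q\in G_n$, with initial value $g$ there. By Kamke's theorem, $\theta^n$ exists on $[0,T]$ and
\[
\underline\varphi\le\theta^{n+1}\le\theta^n\le\overline\varphi .
\]
We pass to the limit in the integrated equations by bounded convergence. Thus $\theta=\lim_n\theta^n$ is a solution in $\cG$ with initial value $g$, and it is continuously differentiable in $t$.

We next show that no strategy does better than $\theta$. Let $\delta\in\mathcal A$ satisfy $E[Z]<\infty$. Let $n\ge|q_0|$ and $\zeta_n=T\wedge\inf\{t:q_t\notin G_n\}$, and let $Y^n$ and $\tau_m$ be given by Lemma \ref{lem:ito} for $\varphi=\theta^n$. Up to and including time $\zeta_n$, the inventory stays in a finite set, on which $\theta^n$ is bounded. Hence \eqref{sticky} gives
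\[
Y^n_{\tau_m\wedge\zeta_n}\le C_nE[Z\,|\,\cF_{\tau_m\wedge\zeta_n}],
\]
and these variables are uniformly integrable in $m$. Moreover, $Y^n_{\zeta_n}\le E[Z\,|\,\cF_{\zeta_n}]$. Indeed, on $\{q_{\zeta_n}\notin G_n\}$ this follows from \eqref{sticky} and $\overline\varphi\ge L(1+|q|)$. On the complement, $\zeta_n=T$ and $Y^n_T=Z$.

Before $\zeta_n$, the bracket in \eqref{ito} equals $\sum_j\big(H_j(\nabla_j\theta^n)-h_j(\delta^j,\nabla_j\theta^n)\big)\ge0$. We let $m\to\infty$, using uniform integrability and monotone convergence. We then let $n\to\infty$, using Fatou's lemma and the fact that $\zeta_n=T$ for large $n$. With $Y=\lim_nY^n>0$, the result is
\begin{equation}\label{gap}
E[Z]\ge e^{-\gamma\theta(T,q_0)}+\gamma E\int_0^TY_s\sum_j\Big(H_j(\nabla_j\theta)-h_j(\delta^j_s,\nabla_j\theta)\Big)(T-s,q_s)\,ds .
\end{equation}
In particular, $U(T,q_0)\le\theta(T,q_0)$.

By Theorem \ref{thm:sub}, the admissible strategy $\delta^\theta$ attains this bound. The same argument applies to every shorter horizon, so $U=\theta$ on $[0,T]\times\Z^d$. Theorem \ref{thm:sub} also shows that every solution in $\cG$ with initial value $g$ lies below $U$. This proves (i) and (ii).

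If $\delta$ is optimal, the integrand in \eqref{gap} vanishes a.e. Under the hypothesis of (iii), $\delta$ then satisfies \eqref{feedback} with $\varphi=U$ outside a predictable $dt\otimes d\PP$-null set. Almost surely, no $\pi^j$ has an atom at a time in this set. The inventory of $\delta$ therefore obeys the jump rule that defines the inventory of $\delta^U$. The two inventories coincide, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:sticky}
Inequality \eqref{sticky} holds with a constant $L\ge C_g$ that is nondecreasing in $T$ and independent of $q_0$, $\delta$ and $\tau$.
\end{lemma}

\begin{proof}
Let $\omega=|\mu|T+\|\sigma\|$ and $K=(2\omega+C_g)\bar z$. Consider the event
\[
\Omega_\tau=\Big\{\sup_{s\le T}|B_{\tau+s}-B_\tau|\le1\Big\}\cap\bigcap_j\Big\{\pi^j\big((\tau,\tau+T]\times(0,\Lambda_j(-K)]\big)=0\Big\}.
\]
By the strong Markov property, it is independent of $\cF_\tau$ and has probability
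\[
c=\PP\Big(\sup_{s\le T}|B_s|\le1\Big)\exp\Big(-T\sum_j\Lambda_j(-K)\Big)>0 .
\]
Let the finitely many trades in $(\tau,T]$ have times $T_i$, types $j_i$ and quotes $\delta_i$. Then
\[
X_T-X_\tau=q_\tau\cdot(S_T-S_\tau)+\sum_i\big(\delta_i+z_{j_i}\cdot(S_T-S_{T_i})\big).
\]
On $\Omega_\tau$, the price stays within distance $\omega$ of $S_\tau$, and so
\[
X_T-X_\tau+g(q_T)\le(\omega+C_g)(1+|q_\tau|)+\sum_i(\delta_i+K).
\]
On $\Omega_\tau$ we also have $\Lambda_{j_i}(\delta_i)>\Lambda_{j_i}(-K)$, so $\delta_i<-K$ and the last sum is nonpositive. Restricting the conditional expectation to $\Omega_\tau$ gives \eqref{sticky} with $L=\omega+C_g+\gamma^{-1}\ln(1/c)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also covers the market impact of \cite[Section 5.2]{GLFT}. Suppose that a trade of type $j$ moves the price by $-\Xi z_j$, where $\Xi$ is symmetric and positive semidefinite. The new inventory $q+z_j$ then loses
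\[
(q+z_j)\cdot\Xi z_j=\tfrac12(q+z_j)\cdot\Xi(q+z_j)-\tfrac12q\cdot\Xi q+\tfrac12z_j\cdot\Xi z_j .
\]
Up to a constant, the problem is therefore \eqref{problem} with terminal payoff $g(q)-\frac12q\cdot\Xi q$ and intensities $\Lambda_j(\cdot+\frac12z_j\cdot\Xi z_j)$.
\end{remark}

\subsection{Uniqueness and removal of the inventory limits}
We next compare $U$ with the problems treated in the literature. For a finite set $G\subset\Z^d$, let $U^G$ solve the equations \eqref{HJB} for $q\in G$ with initial value $g$, after deleting every term with $q+z_j\notin G$. This is the system with inventory limits of \cite{G17,GLFT}.

\begin{assumption}\label{ass2}
Each $H_j$ is continuously differentiable, and for some $\kappa>0$ the functions $p\mapsto-e^{\kappa p}H_j'(p)$ are positive and nonincreasing.
\end{assumption}

By \eqref{expo}, exponential intensities satisfy this assumption with $\kappa=\min_jk_j$.

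\begin{theorem}\label{thm:limits}
Suppose that Assumption \ref{ass2} holds, or that all $\Lambda_j$ are bounded. Then $U$ is the only solution of \eqref{HJB} in $\cG$ with initial value $g$, and $U^G\uparrow U$ as $G\uparrow\Z^d$. The supremum in \eqref{problem} is unchanged if it is restricted to strategies with bounded inventory whose quotes are bounded from below by a constant.
\end{theorem}

\begin{proof}
Under Assumption \ref{ass2}, uniqueness follows from Lemma \ref{lem:comp} below. If the $\Lambda_j$ are bounded, every solution with initial value $g$ lies between $\underline\varphi$ and $\underline\varphi+Ct$. The difference of two solutions is then bounded. Since the $H_j$ are Lipschitz, Gronwall's lemma for the supremum over $q$ shows that it vanishes.

The deleted terms are nonnegative. Hence $\underline\varphi$ is a subsolution of the system on $G$, while $U$ and $U^{G'}$, for $G'\supset G$, are supersolutions. Kamke's theorem gives $\underline\varphi\le U^G\le U^{G'}\le U$ on $G$. The increasing limit is a solution in $\cG$, and so it equals $U$.

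Finally, for $q_0\in G$, use the quotes \eqref{feedback} with $\varphi=U^G$, and quote $+\infty$ for the deleted trades. These quotes are bounded from below and keep the inventory in $G$. The bracket in \eqref{ito} vanishes, so by Fatou's lemma their certainty equivalent is at least $U^G(T,q_0)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose that Assumption \ref{ass2} holds, and put $\lambda_j=-H_j'$. Let $\varphi\in\cG$ be a subsolution and $\psi$ any supersolution on $[0,T]$. Then the $(\varphi,\lambda)$-chain $\xi$ started from $q$ does not explode, and
\begin{equation}\label{comp}
e^{-\kappa(\varphi-\psi)(T,q)}\ge E\left[e^{-\kappa(\varphi-\psi)(0,\xi_T)}\right].
\end{equation}
In particular, if $\varphi\le\psi$ at time $0$, then $\varphi\le\psi$ on $[0,T]$.
\end{lemma}

\begin{proof}
Each $\lambda_j$ is nonincreasing. Moreover, $\lambda_j(p+r)\le e^{-\kappa r}\lambda_j(p)$ for $r\ge0$, and the reverse inequality holds for $r\le0$. Integration gives
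\begin{equation}\label{tangent}
H_j(p)-H_j(p+r)\le\lambda_j(p)\,\frac{1-e^{-\kappa r}}\kappa,\qquad p,r\in\R .
\end{equation}
Letting $r\to\infty$ and using \eqref{Hbound}, we get $H_j\le\lambda_j/\kappa$. By Lemma \ref{lem:nonexp}, the chain does not explode.

Let $R=e^{-\kappa(\varphi-\psi)}$. We apply \eqref{tangent} with $p=\nabla_j\varphi$ and $p+r=\nabla_j\psi$, so that $e^{-\kappa r}=R(q+z_j)/R(q)$. This gives
\[
\partial_tR\ge-\kappa R\sum_j\big(H_j(\nabla_j\varphi)-H_j(\nabla_j\psi)\big)\ge\sum_j\lambda_j(\nabla_j\varphi)\big(R(q+z_j)-R(q)\big).
\]
Hence $R(T-s,\xi_s)$, stopped at any jump time $T_n$, is a positive supermartingale. Fatou's lemma gives \eqref{comp}. The last assertion follows by applying \eqref{comp} on each interval $[0,t]$.
\end{proof}

\section{Asymptotics for long horizons}\label{sec:long}

In this section we assume that every position is risky and can be reached by trading.

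\begin{assumption}\label{ass3}
The matrix $\Sigma$ is positive definite, $g=0$, and every point of $\Z^d$ is a finite sum of vectors $z_j$, with repetitions allowed.
\end{assumption}

\begin{theorem}\label{thm:long}
Suppose that Assumptions \ref{ass1}--\ref{ass3} hold. There are $\rho\in\R$ and a function $\phi:\Z^d\to\R$, bounded from above, such that $\cH\phi=\rho$ and the following holds. For each $t_0>0$ there are $C,\beta>0$ with
\begin{equation}\label{turnpike}
\sup_{q\in\Z^d}|U(t,q)-\rho t-\phi(q)|\le Ce^{-\beta t},\qquad t\ge t_0 .
\end{equation}
The stationary quotes $\delta^\star_j(\nabla_j\phi(q_{t-}))$ are admissible. Their certainty equivalent differs from $U(T,q_0)$ by at most a constant independent of $T\ge1$ and $q_0$.
\end{theorem}

\begin{proof}
Fix $h>0$ and put $w_t=U(t+h,\cdot)-U(t,\cdot)$. We apply \eqref{comp} on $[0,t_0]$ to the two solutions $U(t+h+\cdot,\cdot)$ and $U(t+\cdot,\cdot)$, in both orders. By Lemma \ref{lem:doeblin} below, each of the two chains is at the origin at time $t_0$ with probability at least $c\in(0,1)$, whatever its starting point. Therefore, for both signs,
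\[
e^{\mp\kappa w_{t+t_0}(q)}\ge c\,e^{\mp\kappa w_t(0)}+(1-c)\inf_{q'}e^{\mp\kappa w_t(q')}.
\]
Let $a_\pm=\sup_{q'}\pm(w_t(q')-w_t(0))\in[0,\infty]$. By the concavity of the logarithm,
\[
\pm\big(w_{t+t_0}(q)-w_t(0)\big)\le-\frac1\kappa\ln\big(c+(1-c)e^{-\kappa a_\pm}\big)\le\min\Big\{\frac1\kappa\ln\frac1c,\ (1-c)a_\pm\Big\}.
\]
Writing $\osc=\sup-\inf$ and adding the two bounds, we obtain
\[
\osc w_{t+t_0}\le\min\Big\{\frac2\kappa\ln\frac1c,\ (1-c)\osc w_t\Big\}.
\]
Hence $\osc w_t\le Ce^{-\beta t}$ for $t\ge t_0$, with constants independent of $h$.

It follows that $U(t,\cdot)-U(t,0)$ converges uniformly, at rate $e^{-\beta t}$, to a function $\phi_0$. This function is bounded from above by Lemma \ref{lem:doeblin}. For each fixed $q$, equation \eqref{HJB} gives $\partial_tU(t,q)=\cH\phi_0(q)+O(e^{-\beta t})$. Since $U(t,q)-U(t,0)$ stays bounded, $\cH\phi_0(q)=\cH\phi_0(0)=:\rho$. Integrating at $q=0$, we see that $U(t,0)-\rho t$ converges at rate $e^{-\beta t}$. Adding its limit to $\phi_0$ gives $\phi$ and \eqref{turnpike}.

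The last two assertions follow from \eqref{turnpike} and Theorem \ref{thm:sub}, applied to the solution $\rho t+\phi-\sup\phi$.
\end{proof}

\begin{lemma}\label{lem:doeblin}
Under Assumptions \ref{ass1}--\ref{ass3}, $U(t,q)-U(t,0)$ is bounded from above on $[0,\infty)\times\Z^d$. For each $t_0>0$ there is $c\in(0,1)$ with the following property. For every $t\ge0$ and every starting point, the $(U(t+\cdot,\cdot),\lambda)$-chain on $[0,t_0]$, with $\lambda_j=-H_j'$, satisfies $\PP(\xi_{t_0}=0)\ge c$.
\end{lemma}

\begin{proof}
Let $H_0=\sum_jH_j(0)$ and $C_*=H_0-\min V$. The function $C_*t$ is a supersolution, so $U(h,\cdot)\le C_*h$ by Lemma \ref{lem:comp}. A second application of that lemma gives $U(t+h,\cdot)\le U(t,\cdot)+C_*h$. Thus $\partial_tU\le C_*$, and \eqref{HJB} yields
\[
H_j(\nabla_jU(t,q))\le V(q)+C_* .
\]
For $p\le-1$ we have $H_j(p)\ge\lambda_j(p+1)\ge\lambda_j(0)e^{-\kappa(p+1)}$. Hence
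\[
U(t,q+z_j)-U(t,q)\le C\ln(2+|q|).
\]
Each vector $\pm e_i$ is a finite sum of the $z_j$, and so, uniformly in $t$,
\begin{equation}\label{gradient}
|\nabla_jU(t,q)|\le C\ln(2+|q|),\qquad|U(t,q)-U(t,0)|\le C|q|\ln(2+|q|).
\end{equation}

The set $F=\{V\le H_0\}$ is finite. By \eqref{gradient}, there is $C_F\ge0$ such that $U(t,q)\le U(t,0)+C_F$ for $q\in F$ and all $t$. We claim that
\[
\psi(t,q)=\min\{U(t,q),\,U(t,0)+C_F\}
\]
is a supersolution. Where $\psi=U$, we have a.e.\ $\partial_t\psi=\cH U\ge\cH\psi$, because $\psi\le U$ at all other sites. Where $\psi<U$, we have $q\notin F$ and $\nabla_j\psi\ge0$, so $\cH\psi\le H_0-V<0$. There, $\partial_t\psi=\partial_tU(t,0)\ge-V(0)=0$. This proves the claim. Lemma \ref{lem:comp} gives $U\le\psi$, which is the first assertion.

For $s\in[0,t_0]$, put $t'=t+t_0-s$ and
\[
W(s,q)=1+C_F+U(t',0)-U(t',q)\ge1 .
\]
Let $p_j=\nabla_jU(t',q)$. Since each $H_j$ is convex,
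\[
(\partial_s+\cL)W=-\partial_tU(t',0)-V+\sum_j\big(H_j(p_j)-p_jH_j'(p_j)\big)\le H_0-V .
\]
The function $f=1-W^{-1/2}$ takes values in $[0,1)$ and is concave and increasing in $W$. Hence
\[
(\partial_s+\cL)f\le\tfrac12W^{-3/2}(H_0-V).
\]
By \eqref{gradient}, $W^{3/2}=o(|q|^2)$ uniformly in $s$ and $t$, whereas $V$ grows quadratically. There is therefore a finite set $G$, independent of $s$ and $t$, outside which $(\partial_s+\cL)f\le-4/t_0$. Let $\tau_G$ be the entrance time of $\xi$ into $G$. Dynkin's formula, localized at the jump times, gives $E[\tau_G\wedge(t_0/2)]\le t_0/4$. Thus $\PP(\tau_G\le t_0/2)\ge1/2$ for every starting point.

From each point of $G$, fix a path to the origin with steps among the $z_j$. By \eqref{gradient}, all jump rates at the sites of these finitely many paths lie between two positive constants, independent of time. On $\{\tau_G\le t_0/2\}$, the conditional probability that $\xi$ follows the chosen path and then stays at the origin until time $t_0$ is therefore bounded from below.
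\end{proof}

\begin{remark}\label{rem:bounded}
Theorem \ref{thm:long} fails for bounded intensities. In that case \eqref{HJB} gives $U(t,q)\le(C-V(q))t$, while $U(t,0)\ge0$. Hence $U(t,q)-U(t,0)\to-\infty$ for all large $q$.
\end{remark}

\section{Asymptotic optimality of the closed-form quotes}\label{sec:closed}

\begin{assumption}\label{ass4}
The intensities are exponential. The types come in pairs with opposite vectors $z_j$ and equal parameters $(a_j,k_j)$, and the $z_j$ span $\R^d$. Moreover, $\mu=0$, $g=0$ and $\Sigma=\varepsilon^2\bar\Sigma$, where $\bar\Sigma$ is positive definite and $0<\varepsilon\le1$.
\end{assumption}

With $c_j$ as in \eqref{expo}, define
\[
D=\sum_jc_jk_j^2z_jz_j^{tr},\qquad\Gamma=\big(\gamma D^{1/2}\Sigma D^{1/2}\big)^{1/2},\qquad A(t)=D^{-1/2}\Gamma\tanh(t\Gamma)D^{-1/2}.
\]
Both $A(t)$ and its limit $A(\infty)=D^{-1/2}\Gamma D^{-1/2}$ solve the Riccati equation
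\begin{equation}\label{riccati}
A'=\gamma\Sigma-ADA,
\end{equation}
and $0\le A(t)\le A(\infty)=O(\varepsilon)$. Let $b_j(t)=\frac12k_jz_j\cdot A(t)z_j$ and
\[
\widehat U(t,q)=\int_0^t\sum_jc_j(1-b_j(s))\,ds-\frac12q\cdot A(t)q,\qquad\widehat\rho=\sum_jc_j(1-b_j(\infty)).
\]
The quotes generated by $\widehat U$ are
\begin{equation}\label{closed}
\widehat\delta^j_t=\frac1\gamma\ln\Big(1+\frac\gamma{k_j}\Big)+z_j\cdot A(T-t)\Big(q_{t-}+\frac{z_j}2\Big).
\end{equation}
They are the quotes given by the quadratic approximation of \cite{BEGV}. Replacing $A(T-t)$ with $A(\infty)$ gives the stationary closed-form quotes $\widehat\delta^\infty$ of \cite{G17,GLFT}.

\begin{theorem}\label{thm:closed}
Suppose that Assumption \ref{ass4} holds. Then $\widehat\delta$ and $\widehat\delta^\infty$ are admissible. There is a constant $C$, independent of $\varepsilon$, $T$ and $q_0$, such that
\begin{equation}\label{error}
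\widehat U(T,q_0)-C\varepsilon^2T\le\CE_T(\widehat\delta)\le U(T,q_0)\le\widehat U(T,q_0)+C\varepsilon^2T+C\varepsilon^3|q_0|^4
\end{equation}
and
\begin{equation}\label{errorlong}
\widehat\rho-C\varepsilon^2\le\liminf_{T\to\infty}\frac{\CE_T(\widehat\delta^\infty)}T\le\limsup_{T\to\infty}\frac{U(T,q_0)}T\le\widehat\rho+C\varepsilon^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $x_j=k_jz_j\cdot A(t)q$, so that $k_j\nabla_j\widehat U=x_j+b_j$ and $q\cdot ADAq=\sum_jc_jx_j^2$. Using the pairing of the types and \eqref{riccati}, we get
\begin{align*}
\cH\widehat U-\partial_t\widehat U&=\sum_jc_j\Big(e^{-b_j}\cosh x_j-1+b_j-\frac{x_j^2}2\Big)\\
&\ge\sum_jc_j\Big(e^{-b_j}\frac{x_j^4}{24}-b_j\frac{x_j^2}2\Big)\ge-\frac32\sum_jc_je^{b_j}b_j^2\ge-C\varepsilon^2 .
\end{align*}
Thus $\widehat U-C\varepsilon^2t$ is a subsolution in $\cG$ with initial value $0$. Theorem \ref{thm:sub} gives the admissibility of $\widehat\delta$ and the first inequality in \eqref{error}. The same computation with $A(\infty)$ shows that $(\widehat\rho-C\varepsilon^2)t-\frac12q\cdot A(\infty)q$ is a subsolution, with nonpositive initial value. This gives the admissibility of $\widehat\delta^\infty$ and the first inequality in \eqref{errorlong}.

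The last inequality in \eqref{error} follows from Lemma \ref{lem:comp} and the supersolution of the next lemma. Dividing it by $T$ completes the proof of \eqref{errorlong}.
\end{proof}

\begin{lemma}
There is a supersolution $\psi$ with $\psi(0,\cdot)=0$ and
\[
\psi(t,q)\le\widehat U(t,q)+C\varepsilon^2t+C\varepsilon^3|q|^4 .
\]
\end{lemma}

\begin{proof}
We use the variables $s=\varepsilon t$ and $y=\varepsilon q$. Then $A(t)=\varepsilon\bar A(s)$, where $\bar A$ is bounded, does not depend on $\varepsilon$, and solves $\bar A'=\gamma\bar\Sigma-\bar AD\bar A$. Put
\[
Q=\tfrac12y\cdot\bar Ay,\qquad Q_1=\tfrac12y\cdot\bar AD\bar Ay,\qquad\bar V=\tfrac\gamma2y\cdot\bar\Sigma y=V(q).
\]
Then $\partial_sQ=\bar V-Q_1$, $|\bar Ay|^2\le CQ$ and $Q\le C\bar V$. For $K\ge1$, let
\[
w=e^{-KQ},\qquad\Psi(s,y)=\frac{w-1}K,\qquad P=\partial_y\Psi=-w\bar Ay,\qquad r=\min\{Q,1\}.
\]

The vector $P$ is bounded uniformly in $K\ge1$. Expanding $\cosh$ to fourth order, we find a constant $C_0$, independent of $K$, such that
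\[
\sum_jc_j\big(\cosh(k_jz_j\cdot P)-1\big)\le w^2Q_1+C_0\,wQ\bar V .
\]
Fix $K=\max\{1,2C_0\}$. We have $\partial_s\Psi=-w(\bar V-Q_1)$, $w^2\le w$ and $KQw\le1-w$. Therefore, for some $c>0$,
\begin{equation}\label{zeroorder}
\sum_jc_j\big(\cosh(k_jz_j\cdot P)-1\big)-\bar V-\partial_s\Psi\le-\tfrac12(1-w)\bar V\le-cr^2 .
\end{equation}

The $y$-derivatives of $\Psi$ up to order three are bounded, uniformly in $s$. Since $\partial_y^2\Psi=w(K\bar Ayy^{tr}\bar A-\bar A)$, we also have
\begin{equation}\label{firstorder}
|P|^2+\|\partial_y^2\Psi+\bar A\|\le Cr .
\end{equation}
Let $\psi_0(t,q)=\varepsilon^{-1}\Psi(\varepsilon t,\varepsilon q)$. Then $\partial_t\psi_0=\partial_s\Psi$, and Taylor's formula gives
\[
-\nabla_j\psi_0=z_j\cdot P+\frac\varepsilon2z_j\cdot\partial_y^2\Psi\,z_j+O(\varepsilon^2),
\]
uniformly in $(t,q)$. Pairing the types once more and using \eqref{zeroorder} and \eqref{firstorder}, we obtain
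\begin{align*}
\cH\psi_0-\partial_t\psi_0&=\sum_jc_j\cosh(k_jz_j\cdot P)\Big(1+\frac\varepsilon2k_jz_j\cdot\partial_y^2\Psi\,z_j\Big)-\bar V-\partial_s\Psi+O(\varepsilon^2)\\
&\le\sum_jc_j(1-b_j(t))-cr^2+C\varepsilon r+C\varepsilon^2\\
&\le\sum_jc_j(1-b_j(t))+C_1\varepsilon^2 .
\end{align*}
Hence $\psi=\psi_0+\widehat U(t,0)+C_1\varepsilon^2t$ is a supersolution. It vanishes at $t=0$ because $\bar A(0)=0$. The upper bound follows from $\Psi\le-Q+KQ^2/2$ and $Q\le C\varepsilon^2|q|^2$.
\end{proof}

\section{A specific case: the model of Avellaneda and Stoikov}\label{sec:AS}

The model of \cite{AS} has $d=1$, $\mu=0$, $\sigma>0$ and $g=0$. There are two types, the bid $z=1$ and the ask $z=-1$, both with intensity $ae^{-k\delta}$. Let
\[
\alpha=\frac{k\gamma\sigma^2}2,\qquad\eta=a\Big(1+\frac\gamma k\Big)^{-1-k/\gamma},\qquad\delta_0=\frac1\gamma\ln\Big(1+\frac\gamma k\Big).
\]
The change of variables $v=e^{k\varphi}$ of \cite{GLFT} turns \eqref{HJB} into the linear system
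\begin{equation}\label{linear}
\partial_tv(t,q)=-\alpha q^2v(t,q)+\eta\big(v(t,q+1)+v(t,q-1)\big),\quad v(0,q)=1,\quad q\in\Z .
\end{equation}

\begin{theorem}\label{thm:AS}
(i) System \eqref{linear} has exactly one positive solution $v$ that is bounded on each $[0,T]\times\Z$, and $U=k^{-1}\ln v$. The quotes
\[
\delta^b_t=\delta_0+\frac1k\ln\frac{v(T-t,q_{t-})}{v(T-t,q_{t-}+1)},\qquad\delta^a_t=\delta_0+\frac1k\ln\frac{v(T-t,q_{t-})}{v(T-t,q_{t-}-1)}
\]
are admissible and form the unique optimal strategy.

(ii) These quotes are not bounded from below by any constant. Over the strategies that are, the supremum still equals $U(T,q_0)$, but it is not attained.

(iii) As $T-t\to\infty$, the quotes converge exponentially fast, uniformly in the inventory $q$, to limits $\delta^b_\infty(q)$ and $\delta^a_\infty(q)=\delta^b_\infty(-q)$. Moreover,
\begin{align}
\delta^b_\infty(q)&=\delta_0+\frac{2q+1}2\sqrt{\frac{\gamma\sigma^2}{2k\eta}}+O(\sigma^2)&&\text{as $\sigma\to0$, for fixed $q$},\label{smallq}\\
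\delta^b_\infty(q)&=\delta_0+\frac1k\ln\frac{\alpha q^2}\eta+o(1)&&\text{as $q\to+\infty$, for fixed $\sigma$}.\label{largeq}
\end{align}
\end{theorem}

\begin{proof}
(i) We saw in the proof of Lemma \ref{lem:doeblin} that $U(t,\cdot)\le C_*t$, so $e^{kU}$ is bounded on each $[0,T]\times\Z$. Conversely, $k^{-1}\ln v\in\cG$ for every bounded positive solution $v$. The assertions follow from Theorems \ref{thm:main} and \ref{thm:limits} and from \eqref{expo}.

(iii) The convergence follows from \eqref{turnpike}, and $\phi$ is even by symmetry. Put $r_q=e^{k(\phi(q)-\phi(q+1))}$. Then $\delta^b_\infty(q)=\delta_0+k^{-1}\ln r_q$ and $r_{-q-1}=1/r_q$, and the equation $\cH\phi=\rho$ reads
\begin{equation}\label{recursion}
\frac1{r_q}+r_{q-1}=\frac{k\rho+\alpha q^2}\eta .
\end{equation}
Let $b=\frac k2\sqrt{\gamma\sigma^2/(2k\eta)}$. By \eqref{errorlong} with $\varepsilon=\sigma$, the right side of \eqref{recursion} equals $2-2b+O(\sigma^2)$ for each fixed $q$. Taking $q=0$ gives $1/r_0=1-b+O(\sigma^2)$. By induction, $r_q=1+(2q+1)b+O(\sigma^2)$ for $q\ge0$, and by symmetry for all $q$. This is \eqref{smallq}.

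Now fix $\sigma$, and choose $q_1$ such that the right side of \eqref{recursion} is at least $3$ for $q\ge q_1$. Suppose that $r_q<1$ for some $q\ge q_1$. Then \eqref{recursion} gives inductively $r_{q'}\le1/2$ for all $q'>q$, which is impossible because $\phi$ is bounded from above. Hence $r_q\ge1$ for $q\ge q_1$. Thus $r_{q-1}=\alpha q^2/\eta+O(1)$, which proves \eqref{largeq}.

(ii) By \eqref{largeq} and $r_{-q-1}=1/r_q$, the function $\delta^b_\infty$ is unbounded from below. For each $t\in(0,T)$, by \eqref{turnpike}, the optimal bid quote differs from $\delta^b_\infty$ by a bounded function of $q$. All jump rates are positive, so $q_{t-}$ takes every integer value with positive probability. Hence the optimal quotes are not essentially bounded from below. The rest follows from Theorem \ref{thm:limits} and the uniqueness in (i).
\end{proof}

\begin{remark}
The explicit part of \eqref{smallq} is the approximation proposed in \cite[Section 4]{GLFT}. It is noted there that a good fit cannot be expected for large inventories. By \eqref{largeq}, the optimal skew is in fact logarithmic in $q$.

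The quotes that \cite{AS} obtains from an expansion in $q$ are
\[
\delta_0+\tfrac12(1\pm2q_{t-})\gamma\sigma^2(T-t).
\]
They are generated by the subsolution $-tV$, so by Theorem \ref{thm:sub} they also belong to $\mathcal A$.
\end{remark}

\section{Conclusions}\label{sec:end}

We have solved the exponential utility market making problem without inventory limits and without integrability conditions on the strategies. For exponential intensities, we have also obtained the long-horizon limit uniformly in the inventory, and an error bound for the closed-form quotes. Three questions remain.

(i) For bounded intensities, Theorems \ref{thm:main} and \ref{thm:limits} apply, but by Remark \ref{rem:bounded} there is no finite stationary profile. We have not described the long-horizon behavior of the quotes in this case.

(ii) For several assets, Theorem \ref{thm:closed} controls the performance of the closed-form quotes. A pointwise comparison with the optimal quotes, such as \eqref{smallq}, has been proved here only for one asset.

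(iii) Lemma \ref{lem:sticky} uses a deterministic lower bound on the probability that the price hardly moves. With unbounded stochastic volatility such a bound is no longer available, and uniform integrability requires a further argument.

\end{document}
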